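\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\LP}{\mathrm{LP}}

\begin{document}

\title{Improved Approximation Algorithms for the Smallest $k$-Edge-Connected Spanning Subgraph of a Multigraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of finding a $k$-edge-connected spanning subgraph with the fewest edges in an undirected multigraph. The best approximation ratio known for general $k$ is $1+21/(11k)\approx 1+1.91/k$, obtained by Gabow and Gallagher in 2008. We give a deterministic $(1+5/(3k))$-approximation for every $k$ and a $(1+6/(5k))$-approximation for even $k$.

Our algorithms move an extreme point of the cut-based linear program to a half-integral point and then round that point by local moves. For even $k$, these moves delete at least a third of the half edges. For odd $k$, we identify the one obstruction to this rate and charge it to the vertices. Both ratios hold relative to the linear program, so they are also new upper bounds on its integrality gap.
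\end{abstract}

\section{Introduction}
\label{sec:intro}

A network is $k$-edge-connected if it stays connected after any $k-1$ links fail. A basic design question is how few of the available links suffice for this level of fault tolerance. The problem {\sc Smallest $k$-Edge-Connected Spanning Subgraph} ($k$-{\sc ECSS}) takes an integer $k\geq 1$ and a $k$-edge-connected undirected multigraph $G=(V,E)$ on $n\geq 2$ vertices. It asks for a minimum cardinality set $E'\subseteq E$ such that $(V,E')$ is $k$-edge-connected. The input may have parallel edges, but each edge can be chosen only once.

The problem is NP-hard for every $k\geq 2$, so we look for an $\alpha$-approximation: a polynomial time algorithm whose output has at most $\alpha$ times the optimal number of edges. Unless $P=NP$, the best possible $\alpha$ has the form $1+\Theta(1/k)$~\cite{GGTW}. This paper lowers the constant in that expression.

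Subsections~\ref{sec:prior} and~\ref{sec:priorhalf} review earlier work, and Subsection~\ref{sec:results} states our results. Section~\ref{sec:method} sets up the rounding method, and Section~\ref{sec:half} proves the structural theorem behind it. Sections~\ref{sec:all} and~\ref{sec:even} give the two approximation algorithms.

\subsection{Smallest $k$-Edge-Connected Subgraphs}
\label{sec:prior}

Khuller and Vishkin~\cite{KV} gave a 2-approximation, valid even with edge costs, by replacing each edge with two opposite arcs and solving a rooted connectivity problem. For unit costs, Khuller and Raghavachari~\cite{KR} achieved the ratio $1.85$.

Gabow, Goemans, Tardos and Williamson~\cite{GGTW} obtained the ratio $1+2/k$ by rounding the cut-based linear program. They also proved that, for some absolute constant $c>0$, the ratio $1+c/k$ is NP-hard to achieve. Gabow and Gallagher~\cite{GG} refined the rounding to get $1+21/(11k)$, and about $1+1.89/k$ for even $k$. To our knowledge, these bounds have not been improved. Later work obtains cheaper subgraphs by relaxing the connectivity requirement~\cite{HKZ,KS}. In particular, Kumar and Swamy~\cite{KS} achieve the ratio $1+4/(3k)$ with a subgraph that is only guaranteed to be $(k-1)$-edge-connected.

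Better ratios are known in special cases. For $k=2$, there is a $5/4$-approximation~\cite{BGGHJL}, which has since been improved~\cite{TwoECSS}. For $k=3$, Gabow~\cite{Gabow3} gave the ratio $3/2$, and Gubbala and Raghavachari~\cite{GR} gave $4/3$. On simple graphs, Cheriyan and Thurimella~\cite{CT} obtained $1+2/(k+1)$, and Gabow and Gallagher~\cite{GG} obtained $1+1/(2k)+O(1/k^2)$. The former is the better bound for $k=4,5,6$~\cite{KC}. Both analyses depend on the absence of parallel edges.

\subsection{Half-Integral Rounding}
\label{sec:priorhalf}

A vector is \emph{half-integral} if its entries lie in $\{0,1/2,1\}$. Such solutions have mostly been studied for connectivity two. Cheriyan, Jord\'an and Ravi~\cite{CJR} round them within a factor $4/3$ for tree augmentation, where the relevant cuts form a laminar family. Carr and Ravi~\cite{CR} obtain the same factor for half-integral subtour solutions when edges may be duplicated.

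Our basic move deletes one half edge and raises one other half edge on each side of it. This idea comes from the laminar setting of~\cite{CJR}. The work closest to our Section~\ref{sec:half} is the half-integral rounding for connectivity two in the recent preprint~\cite[Section 8]{MAP}. It also starts from a minimal uncrossed tight set and protects the tight cuts through the deleted edges. We claim no novelty for that setup or for the case $k=2$ of Theorem~\ref{thm:half} below. Also for $k=2$, Hommelsheim and Kollenberg~\cite{HK} combine half-integral rounding with the sparsity of extreme points to beat the factor 2 for bounded costs.

\subsection{Our Results}
\label{sec:results}

Let $\LP$ denote the optimal value of the cut-based linear program, which is defined in Section~\ref{sec:method}. It is a lower bound on the optimum, and it satisfies $\LP\geq kn/2$. All our algorithms are deterministic and run in polynomial time with $k$ part of the input.

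\begin{theorem}\label{thm:all}
For every $k$, one can find a $k$-edge-connected spanning subgraph with at most $\LP+5n/6$ edges. Hence $k$-{\sc ECSS} has a $(1+\frac{5}{3k})$-approximation algorithm.
\end{theorem}

\begin{theorem}\label{thm:even}
For even $k$, one can find a $k$-edge-connected spanning subgraph with at most $\LP+3n/5$ edges. Hence $k$-{\sc ECSS} has a $(1+\frac{6}{5k})$-approximation algorithm for even $k$.
\end{theorem}

These theorems improve the best ratio known to us for multigraphs for every $k\geq 4$. For example, the ratio for $k=4$ drops from about $1.47$ to $1.3$. For $k=4$ and $k=6$, Theorem~\ref{thm:even} also improves the ratios $7/5$ and $9/7$ known for simple graphs. For even $k$, it beats the size bound of Kumar and Swamy with no loss of connectivity. We do not improve the specialized algorithms for $k=2$ and $k=3$.

\begin{corollary}\label{cor:gap}
The integrality gap of the cut-based linear program for $k$-{\sc ECSS} is at most $1+\frac{5}{3k}$. For even $k$, it is at most $1+\frac{6}{5k}$.
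\end{corollary}

For odd $k$, a standard example shows that this gap is at least $1+1/k$ (Appendix~\ref{app:tight}). We do not determine its exact value.

Both algorithms rest on the following rounding theorem. A \emph{half edge} is an edge of value $1/2$.

\begin{theorem}\label{thm:half}
Let $y$ be a half-integral feasible solution with $N$ half edges. In polynomial time, one can round every half edge to $0$ or $1$ so that the solution stays feasible and the number rounded to $1$ is at most $2N/3$ if $k$ is even, and at most $(2N+n)/3$ if $k$ is odd.
\end{theorem}

\section{Rounding Methodology}
\label{sec:method}

Subsection~\ref{sec:lp} states the linear program and the two polyhedral results that we use. Subsection~\ref{sec:grid} shows how to move any feasible solution to a coarse grid. As a first example, we use it to recover the ratio $1+2/k$.

\subsection{The Cut-Based Linear Program}
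\label{sec:lp}

We assume that $G$ has no loops. A \emph{cut} is a set $S$ with $\emptyset\neq S\subsetneq V$, and $\delta(S)$ is the set of edges with exactly one end in $S$. For a vector $x$ and an edge set $J$, we write $x(J)=\sum_{e\in J}x_e$. The relaxation of $k$-{\sc ECSS} is the following.
\begin{alignat*}{2}
\text{minimize }\ & x(E)\\
\text{subject to }\ & x(\delta(S))\geq k &\quad& \text{for every cut } S,\\
& 0\leq x_e\leq 1 && \text{for every } e\in E.
\end{alignat*}
We call a vector \emph{feasible} if it satisfies these constraints. The integral feasible vectors are exactly the $k$-edge-connected spanning subgraphs. Adding the constraints of the single vertices gives
\begin{equation}\label{eq:degree}
n\leq \frac{2}{k}\,\LP .
\end{equation}

The fractional entries of an extreme point are determined by the constraints of a laminar family of cuts, and such a family has fewer than $2n$ members. This gives the following well-known bound.

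\begin{lemma}[\cite{Jain,GGTW}]\label{lem:sparse}
If $x$ is an extreme point of the program above, then at most $2n$ edges have $0<x_e<1$.
\end{lemma}

The rooted directed analogue of the program has no integrality gap. Below, $\delta^{in}(S)$ is the set of arcs entering $S$.

\begin{lemma}[Frank~\cite{Frank}; see also~\cite{Schrijver}]\label{lem:frank}
Consider a digraph on $V$ with a root $r$, an integer $K\geq 0$, and integer vectors $0\leq a\leq b$ on its arcs. Every vertex of the polytope
\[
\{\,w : a\leq w\leq b,\ \ w(\delta^{in}(S))\geq K \text{ for all } \emptyset\neq S\subseteq V\setminus\{r\}\,\}
\]
is integral.
\end{lemma}

Both programs can be separated by minimum cut computations. So an optimal extreme point of either one can be found in polynomial time~\cite{GLS}.

\subsection{Rounding to a Grid}
\label{sec:grid}

Fix $q\in\{1,2,4\}$. A \emph{price function} is a nondecreasing function $g$ on the grid $\{0,1/q,\dots,1\}$ with $g(0)=0$ and $g(1)=1$. We think of $g(t)$ as the average number of output edges that an edge of value $t$ will eventually produce.

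We extend $g$ to a function $\hat g$ on $[0,1]$. For an integer $0\leq i<q$ and $0\leq\theta\leq 1$, let
\[
\hat g\Big(\frac{i+\theta}{q}\Big)=g\Big(\frac iq\Big)+\min\{1,2\theta\}\Big(g\Big(\frac{i+1}{q}\Big)-g\Big(\frac iq\Big)\Big).
\]
The \emph{excess} of $g$ is the function $\varphi(t)=\hat g(t)-t$. It vanishes at $0$ and $1$, and it is linear between consecutive multiples of $1/(2q)$.

The next lemma applies the bidirection argument of Khuller and Vishkin~\cite{KV} to the scaled vector $qx$.

\begin{lemma}\label{lem:grid}
Let $x$ be feasible, let $F=\{e:0<x_e<1\}$, and let $g$ be a price function with excess $\varphi$. In polynomial time, one can find a feasible $y$ with entries in $\{0,1/q,\dots,1\}$ such that
\[
\sum_{e\in E}g(y_e)\leq x(E)+\sum_{e\in F}\varphi(x_e).
\]
\end{lemma}
\begin{proof}
For each edge $e$, let $a_e=\lfloor qx_e\rfloor$, $b_e=\lceil qx_e\rceil$ and $\theta_e=qx_e-a_e$. Set $c_e=g(b_e/q)-g(a_e/q)$ if $\theta_e<1/2$, and set $c_e=0$ otherwise.

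Replace $e$ with two opposite arcs $e^+$ and $e^-$, each with bounds $a_e$ and $b_e$. Choose any root $r$, and consider the polytope of Lemma~\ref{lem:frank} with $K=qk$. It contains the point that puts $qx_e$ on both arcs of every edge $e$. So we can find an integral point $w$ of the polytope with
\begin{equation}\label{eq:w}
\sum_{e\in E}c_e(w_{e^+}+w_{e^-}-2a_e)\leq\sum_{e\in E}2\theta_ec_e .
\end{equation}

Let $y_e=\max\{w_{e^+},w_{e^-}\}/q$. If $S$ is a cut that avoids $r$, then each edge of $\delta(S)$ has exactly one arc entering $S$. Therefore $y(\delta(S))\geq w(\delta^{in}(S))/q\geq k$. Since $\delta(S)=\delta(V\setminus S)$, the vector $y$ is feasible.

If $\theta_e\geq 1/2$, then $g(y_e)\leq g(b_e/q)=\hat g(x_e)$. If $\theta_e<1/2$, then
\[
g(y_e)\leq g(a_e/q)+c_e(w_{e^+}+w_{e^-}-2a_e)
\qquad\text{and}\qquad
\hat g(x_e)=g(a_e/q)+2\theta_ec_e .
\]
Summing and applying~\eqref{eq:w} gives $\sum_e g(y_e)\leq\sum_e\hat g(x_e)=x(E)+\sum_{e\in F}\varphi(x_e)$.
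\end{proof}

For $q=1$, there is only one price function $g_1$, and its excess is $\varphi_1(t)=\min\{t,1-t\}$. Applied to an optimal extreme point, Lemmas~\ref{lem:sparse} and~\ref{lem:grid} then give an integral solution with at most $\LP+n\leq(1+2/k)\LP$ edges.

This estimate is only tight when the fractional values are close to $1/2$. Theorem~\ref{thm:half} does well on exactly those values. Our algorithms therefore round on two different grids and keep the smaller result.

\section{Rounding Half-Integral Solutions}
\label{sec:half}

In this section we prove Theorem~\ref{thm:half}. Throughout, $y$ is a half-integral feasible vector. It need not be an extreme point.

\subsection{Definitions}
\label{sec:defs}

Write $d(S)=y(\delta(S))$. For disjoint sets $S$ and $T$, let $d(S,T)$ be the total value of the edges between them. Counting each edge on both sides shows that any two sets $X,Y\subseteq V$ satisfy
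\begin{equation}\label{eq:posi}
d(X)+d(Y)=d(X\setminus Y)+d(Y\setminus X)+2\,d\big(X\cap Y,\,V\setminus(X\cup Y)\big).
\end{equation}
The sets $X$ and $Y$ \emph{cross} if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are all nonempty. They are \emph{nested} if one contains the other.

\begin{definition}
A cut $S$ is \emph{tight} if $d(S)=k$. A tight set is \emph{uncrossed} if no tight set crosses it. A set of vertices is \emph{free} if no half edge has both ends in it.
\end{definition}

If $S$ is tight, then $\delta(S)$ contains an even number of half edges. If a cut $S$ is not tight, then $d(S)\geq k+1/2$. Tight sets are minimum cuts, so there are $O(n^2)$ of them~\cite{DKL}, and they can be listed in polynomial time.

\begin{lemma}\label{lem:nested}
Let $uv$ be a half edge. Suppose that $X$ and $Y$ both contain $u$ and avoid $v$, that $d(X)\leq k+1/2$, and that $Y$ is tight. Then $X$ and $Y$ are nested.
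\end{lemma}
\begin{proof}
Otherwise $X\setminus Y$ and $Y\setminus X$ are both cuts. The edge $uv$ contributes $1$ to the last term of~\eqref{eq:posi}, so the right side is at least $2k+1$. The left side is at most $2k+1/2$.
\end{proof}

\begin{definition}
Let $e=uv$ be a half edge whose end $u$ lies in some free tight set. Let $S(e,u)$ be the smallest tight set that contains $u$ and avoids $v$. A \emph{partner} of $e$ at $u$ is a half edge other than $e$ with an end in $S(e,u)$.
\end{definition}

A free set containing $u$ must avoid $v$. So Lemma~\ref{lem:nested} shows that $S(e,u)$ is well defined and is contained in every tight set that contains $u$ and avoids $v$. In particular, $S(e,u)$ is free.

\begin{lemma}\label{lem:partner}
Let $e=uv$ be a half edge whose end $u$ lies in a free tight set $X$. Then $e$ has a partner at $u$, and every such partner belongs to $\delta(X)$.
\end{lemma}
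\begin{proof}
The set $\delta(S(e,u))$ contains $e$ and has an even number of half edges, so a partner exists. Every partner has an end in $S(e,u)\subseteq X$. Its other end is outside $X$ because $X$ is free.
\end{proof}

Crossing tight sets are described by the following structure.

\begin{definition}
A \emph{ring} is a cyclically ordered partition $A_0,A_1,\dots,A_{p-1}$ of $V$ into $p\geq 4$ nonempty parts such that $d(A_i,A_j)=k/2$ for consecutive parts and $d(A_i,A_j)=0$ for all other pairs. The edges between two consecutive parts form a \emph{segment}.
\end{definition}

Every cut that is a union of consecutive parts is tight. The next lemma is a form of the classical circular partition lemma for minimum cuts~\cite{Bixby,DKL}. We prove it in Appendix~\ref{app:ring}.

\begin{lemma}\label{lem:ring}
Let $X$ be a tight set that is crossed by another tight set. In polynomial time, one can find a ring in which every part is uncrossed and $X$ is a union of at least two consecutive parts.
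\end{lemma}

Finally, we define the steps that our algorithm takes.

\begin{definition}
A \emph{move} is a pair $(D,R)$ of disjoint sets of half edges, with $D\neq\emptyset$, such that $y$ stays feasible when it is set to $0$ on $D$ and to $1$ on $R$. The move \emph{finishes} a vertex if that vertex is an end of some half edge before the move and of none after it.
\end{definition}

\begin{definition}
A set $R$ of half edges \emph{protects} a half edge $e\notin R$ if $\delta(X)\cap R\neq\emptyset$ for every tight $X$ with $e\in\delta(X)$.
\end{definition}

If $R$ protects $e$, then $(\{e\},R)$ is a move. Indeed, a cut that is not tight can afford to lose $1/2$, and a tight cut regains $1/2$ from $R$.

\subsection{The Rounding Algorithm}
\label{sec:halfalg}

Algorithm~\ref{alg:half} applies moves until no half edge remains. Lemma~\ref{lem:move} shows that a cheap move is always available.

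\begin{algorithm}[ht]
\caption{Rounding a Half-Integral Solution $y$}\label{alg:half}
\begin{algorithmic}[1]
\WHILE{$y$ has a half edge}
\STATE Find a move $(D,R)$ using Lemma~\ref{lem:move}
\STATE Set $y_e:=0$ for $e\in D$ and $y_e:=1$ for $e\in R$
\ENDWHILE
\RETURN $y$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:move}
If $y$ has a half edge, then in polynomial time one can find a move $(D,R)$ for which one of the following holds.
\begin{enumerate}
\item[(a)] $|R|\leq 2|D|$.
\item[(b)] $k$ is odd, and the move finishes at least $|R|-2|D|$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the family consisting of $V$ and all uncrossed tight sets. Let $W$ be inclusion-minimal among the members that are not free. It exists because $V$ is not free. No tight set crosses $W$.

\medskip\noindent
\textbf{Case 1: Every tight proper subset of $W$ is free.}
Take a half edge $e=uv$ with both ends in $W$. For each end of $e$ that lies in a free tight set, put one partner of $e$ at that end into $R$. Then $|R|\leq 2$.

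Let $X$ be tight with $e\in\delta(X)$. Both $X\cap W$ and $W\setminus X$ are nonempty, and $X$ does not cross $W$. So one of $X$ and $V\setminus X$ is a proper subset of $W$. That set is tight and free, and it contains an end of $e$. By Lemma~\ref{lem:partner}, $\delta(X)$ meets $R$. Thus $R$ protects $e$, and $(\{e\},R)$ satisfies (a).

\medskip
For the remaining cases, we first construct a ring. Outside Case 1, there is a tight set $Z\subsetneq W$ that is not free. By the choice of $W$, some tight set crosses $Z$. Take the ring that Lemma~\ref{lem:ring} gives for $Z$.

We claim that $V\setminus W$ meets at most one part. Suppose it meets two parts $A'$ and $A''$. Both lie outside $Z$. Name them so that going around the ring we pass the parts of $Z$, then $A'$, and then $A''$. Let $T$ be the union of the consecutive parts from the last part of $Z$ through $A'$. The tight set $T$ contains the last part of $Z$ and avoids the first, and both of these lie in $W$. It also contains $A'$ and avoids $A''$, and both of these meet $V\setminus W$. So $T$ crosses $W$, a contradiction.

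We can therefore number the parts so that $A_0$ is disjoint from $Z$ and contains $V\setminus W$. The parts $A_1,\dots,A_{p-1}$ are uncrossed tight proper subsets of $W$, so they are free. Call the $p-2$ segments among these parts \emph{inner}. Since $Z$ is not free, some inner segment contains a half edge.

Consider any half edge $e=uv$ in an inner segment, with $u$ in the part $A$ and $v$ in the part $B$. It has partners at both ends. Let $X$ be a tight set that contains $u$ and avoids $v$. By Lemma~\ref{lem:nested}, $X$ is nested with both $A$ and $V\setminus B$. Hence
\begin{equation}\label{eq:three}
X\subseteq A,\qquad\text{or}\qquad V\setminus X\subseteq B,\qquad\text{or}\qquad A\subseteq X\subseteq V\setminus B.
\end{equation}
In the first situation, $\delta(X)$ contains every partner of $e$ at $u$, by Lemma~\ref{lem:partner}. In the second, it contains every partner at $v$. In the third, it contains the whole segment of $e$. This proves the following rule.
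\begin{quote}
$(\ast)$ A half edge $e$ in an inner segment is protected by any set of other half edges that includes a partner at each end of $e$ and an edge from the segment of $e$.
\end{quote}

\noindent
\textbf{Case 2: Some half edge $e$ in an inner segment has a partner in the same segment.}
Let $R$ consist of this partner and a partner at the other end of $e$. By $(\ast)$, $R$ protects $e$. So $(\{e\},R)$ satisfies (a).

\medskip\noindent
\textbf{Case 3: Case 2 does not apply, and some inner segment has two half edges $e$ and $e'$.}
Here $(\ast)$ needs three edges to protect one, so we will delete two edges at once. Since $p\geq 4$, the segment of $e$ is next to another inner segment. So there are consecutive parts $C,A,B$ among $A_1,\dots,A_{p-1}$ such that $e$ and $e'$ join $A$ to $B$.

For a half edge $h\in\delta(A)$, let $S_h\subseteq A$ denote the set $S(h,\cdot)$ at the end of $h$ in $A$. Call the partners at that end its \emph{$A$-partners}. They belong to $\delta(A)$. Since Case 2 does not apply, they lie in the segment at $A$ that does not contain $h$.

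Let $f$ be an $A$-partner of $e$, so $f$ joins $A$ to $C$. We claim that $e$ is the only $A$-partner of $f$. The tight set $S_e$ contains the end of $f$ in $A$ and avoids its other end, so $S_f\subseteq S_e$. Any $A$-partner of $f$ therefore joins $S_e$ to $B$. If it were different from $e$, it would be a partner of $e$ in the segment of $e$. This proves the claim. It follows that $e$ has an end in $S_f$, so $S_e=S_f$, and that $e$ and $f$ are the only half edges with an end in this set.

In the same way, $e'$ has an $A$-partner $f'$ such that $e'$ and $f'$ are the only half edges with an end in $S_{e'}=S_{f'}$. Also $f\neq f'$, because their $A$-partners differ.

Write $e=uv$ and $f'=st$, with $u,s\in A$, $v\in B$ and $t\in C$. Let $h$ be a partner of $e$ at $v$, and let $h'$ be a partner of $f'$ at $t$. Define
\[
D=\{e,f'\},\qquad R=\{e',f,h,h'\}.
\]
These sets are disjoint: $h$ has an end in $B$ and $f'$ does not, while $h'$ has an end in $C$ and $e$ does not. By $(\ast)$, the edges $f,h,e'$ protect $e$, and the edges $e',h',f$ protect $f'$. So the constraint of a cut $X$ is preserved whenever $\delta(X)$ contains at most one edge of $D$. It is also preserved whenever $d(X)\geq k+1$.

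It remains to consider a cut $X$ with $e,f'\in\delta(X)$ and $d(X)\leq k+1/2$. After complementing, we may assume that $u\in X$ and $v\notin X$. We locate $X$ by repeated use of Lemma~\ref{lem:nested}.
\begin{enumerate}
\item Using the edge $e$, the set $X$ is nested with $A\cup C$. It does not contain both ends of $f'$, so $X\subseteq A\cup C$.
\item Using $e$ again, $X$ is nested with $A$. Suppose $A\subseteq X$. Then $s\in X$ and $t\notin X$, so using $f'$, the set $X$ is nested with $A\cup B$. Since $v\notin X$, we get $X\subseteq A\cup B$, and step 1 gives $X=A$. So $X\subseteq A$ in either case. In particular, $t\notin X$ and $s\in X$.
\item Using $e$, the set $X$ is nested with $S_e$. Since $s\in X\setminus S_e$, we have $S_e\subseteq X$. Using $f'$, it is nested with $S_{f'}$. Since $u\in X\setminus S_{f'}$, we have $S_{f'}\subseteq X$.
\end{enumerate}
Thus $f$ and $e'$ each have one end in $X\subseteq A$ and the other end outside $A$. The cut loses $1$ on $D$ and regains $1$ on these two edges. So $(D,R)$ is a move, and it satisfies (a).

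\medskip\noindent
\textbf{Case 4: Every inner segment has at most one half edge.}
Every segment has value $k/2$, so its number of half edges has the same parity as $k$. Some inner segment has exactly one half edge. Hence $k$ is odd, every inner segment has exactly one half edge, and the two segments at $A_0$ have at least one each.

Let $e=uv$ be the half edge with $u\in A_1$ and $v\in A_2$. Its partners at $u$ lie in the segment between $A_0$ and $A_1$. Its only partner at $v$ is the half edge between $A_2$ and $A_3$. Let $R$ contain one half edge from each of the other $p-1$ segments, where the edge between $A_0$ and $A_1$ is chosen to be a partner of $e$ at $u$.

We check that $R$ protects $e$. Let $X$ be a tight set that contains $u$ and avoids $v$. The first two situations in~\eqref{eq:three} are covered by the two partners. In the third, $A_1\subseteq X\subseteq V\setminus A_2$, so $X$ would cross any part that it splits. The parts are uncrossed, so $X$ is a union of parts. Following the parts $A_2,A_3,\dots,A_{p-1},A_0,A_1$, we start outside $X$ and end inside it. So $\delta(X)$ contains a whole segment other than that of $e$, and therefore an edge of $R$.

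Thus $(D,R)$ with $D=\{e\}$ is a move, and $|R|-2|D|=p-3$. Each of the $p-3$ parts $A_2,\dots,A_{p-2}$ contains an end of a half edge before the move. It contains none afterwards, because it is free and both of its segments are inner. So (b) holds.

\medskip
The four cases are exhaustive. Given the list of tight sets, every choice above can be made in polynomial time.
\end{proof}

\subsection{Analysis of the Rounding Algorithm}
\label{sec:halfanalysis}

Each move keeps $y$ feasible and half-integral, and it removes at least one half edge. So Algorithm~\ref{alg:half} returns an integral feasible vector after at most $N$ moves.

Suppose it raises $m$ half edges in total and deletes the other $N-m$. If $k$ is even, every move satisfies (a), so $m\leq 2(N-m)$. If $k$ is odd, we use the fact that no vertex is finished twice, which gives $m\leq 2(N-m)+n$. Solving for $m$ proves Theorem~\ref{thm:half}. Appendix~\ref{app:tight} gives examples that match these bounds.

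\section{A $(1+5/(3k))$-Approximation for Every $k$}
\label{sec:all}

Theorem~\ref{thm:half} tells us how to price the half-integral grid. Let
\[
g_2(0)=0,\qquad g_2(1/2)=2/3,\qquad g_2(1)=1,
\]
and let $\varphi_2$ be the excess of $g_2$. Algorithm~\ref{alg:all} rounds once with $g_1$ and once with $g_2$.

\begin{algorithm}[ht]
\caption{Approximation for $k$-{\sc ECSS}}\label{alg:all}
\begin{algorithmic}[1]
\STATE Compute an optimal extreme point $x$ of the linear program
\STATE Apply Lemma~\ref{lem:grid} to $x$ with $q=1$ and $g_1$ to get $z_1$
\STATE Apply Lemma~\ref{lem:grid} to $x$ with $q=2$ and $g_2$, then Algorithm~\ref{alg:half}, to get $z_2$
\RETURN whichever of $z_1$ and $z_2$ has fewer edges
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the $(1+5/(3k))$-Approximation Ratio}

Both $z_1$ and $z_2$ are integral and feasible. Let $F$ be the set of fractional edges of $x$. Lemma~\ref{lem:grid} gives
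\begin{equation}\label{eq:z1}
z_1(E)\leq\LP+\sum_{e\in F}\varphi_1(x_e).
\end{equation}

\begin{lemma}\label{lem:z2}
$z_2(E)\leq\LP+\sum_{e\in F}\varphi_2(x_e)+n/3$. If $k$ is even, the term $n/3$ can be omitted.
\end{lemma}
\begin{proof}
Let $y$ be the half-integral vector from Lemma~\ref{lem:grid}. Suppose it has $N_1$ edges of value $1$ and $N$ half edges. Then $\sum_e g_2(y_e)=N_1+2N/3$. By Theorem~\ref{thm:half}, $z_2(E)$ is at most this quantity for even $k$, and exceeds it by at most $n/3$ for odd $k$. Now apply the bound of Lemma~\ref{lem:grid}.
\end{proof}

The two excess functions are linear between consecutive multiples of $1/4$, where they take the following values.
\[
\begin{array}{c|ccccc}
t & 0 & 1/4 & 1/2 & 3/4 & 1\\ \hline
12\,\varphi_1(t) & 0 & 3 & 6 & 3 & 0\\
12\,\varphi_2(t) & 0 & 5 & 2 & 3 & 0
\end{array}
\]
Hence $\varphi_1(t)+\varphi_2(t)\leq 2/3$ on all of $[0,1]$. We average~\eqref{eq:z1} with Lemma~\ref{lem:z2}, and then use Lemma~\ref{lem:sparse} and~\eqref{eq:degree}:
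\[
\min\{z_1(E),z_2(E)\}\leq\LP+\frac{|F|}{3}+\frac n6\leq\LP+\frac{5n}{6}\leq\Big(1+\frac{5}{3k}\Big)\LP .
\]
This proves Theorem~\ref{thm:all} and the first part of Corollary~\ref{cor:gap}.

\section{A $(1+6/(5k))$-Approximation for Even $k$}
\label{sec:even}

For even $k$, the same calculation shows that Algorithm~\ref{alg:all} has ratio $1+4/(3k)$. We improve this by treating values near $1/4$ more carefully, since $\varphi_2$ is largest there. Doubling a quarter-integral solution gives a half-integral solution for connectivity $2k$, once edges of value above $1$ are split into parallel copies. So Theorem~\ref{thm:half} can be applied twice, and an edge of value $1/4$ should have price $(2/3)^2$. Let
\[
g_4(0)=0,\qquad g_4(1/4)=4/9,\qquad g_4(1/2)=2/3,\qquad g_4(3/4)=g_4(1)=1,
\]
and let $\varphi_4$ be the excess of $g_4$.

\begin{lemma}\label{lem:quarter}
Let $k$ be even, and let $y$ be a feasible vector whose entries are multiples of $1/4$. In polynomial time, one can find an integral feasible $z$ with $z(E)\leq\sum_e g_4(y_e)$.
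\end{lemma}
\begin{proof}
First raise every entry $3/4$ to $1$, which does not change $\sum_e g_4(y_e)$. Let $N_t$ be the number of edges that now have value $t$.

Build a multigraph $G'$ on $V$ as follows. An edge of value $1/4$ becomes a half edge. An edge of value $1/2$ becomes an edge of value $1$. An edge of value $1$ becomes two parallel edges of value $1$. The value of every cut has doubled, so this is a half-integral feasible solution for connectivity $2k$ in $G'$. Theorem~\ref{thm:half} rounds it while keeping at most $2N_{1/4}/3$ of its half edges.

Back in $G$, give the kept edges value $1/2$, give the deleted edges value $0$, and leave all other values unchanged. Each cut has half of its rounded value in $G'$, so this vector is feasible for connectivity $k$. It has $N_1$ edges of value $1$ and at most $N_{1/2}+2N_{1/4}/3$ half edges. Since $k$ is even, a second application of Theorem~\ref{thm:half} gives
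\[
z(E)\leq N_1+\frac23N_{1/2}+\frac49N_{1/4}=\sum_{e\in E} g_4(y_e).\qedhere
\]
\end{proof}

\begin{algorithm}[ht]
\caption{Approximation for $k$-{\sc ECSS} with Even $k$}\label{alg:even}
\begin{algorithmic}[1]
\STATE Compute $x$ and $z_2$ as in Algorithm~\ref{alg:all}
\STATE Apply Lemma~\ref{lem:grid} to $x$ with $q=4$ and $g_4$, then Lemma~\ref{lem:quarter}, to get $z_4$
\RETURN whichever of $z_2$ and $z_4$ has fewer edges
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the $(1+6/(5k))$-Approximation Ratio}

By Lemmas~\ref{lem:grid}, \ref{lem:z2} and~\ref{lem:quarter}, the two solutions in Algorithm~\ref{alg:even} satisfy
\begin{equation}\label{eq:z24}
z_2(E)\leq\LP+\sum_{e\in F}\varphi_2(x_e),
\qquad
z_4(E)\leq\LP+\sum_{e\in F}\varphi_4(x_e).
\end{equation}
Let $\psi=\frac{9}{20}\varphi_2+\frac{11}{20}\varphi_4$. All three functions are linear between consecutive multiples of $1/8$, where they take the following values.
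\[
\begin{array}{c|ccccccccc}
t & 0 & 1/8 & 1/4 & 3/8 & 1/2 & 5/8 & 3/4 & 7/8 & 1\\ \hline
72\,\varphi_2(t) & 0 & 15 & 30 & 21 & 12 & 15 & 18 & 9 & 0\\
72\,\varphi_4(t) & 0 & 23 & 14 & 21 & 12 & 27 & 18 & 9 & 0\\
72\,\psi(t) & 0 & 19.4 & 21.2 & 21 & 12 & 21.6 & 18 & 9 & 0
\end{array}
\]
Hence $\psi(t)\leq 21.6/72=3/10$ on all of $[0,1]$. We combine the two bounds in~\eqref{eq:z24} with weights $9/20$ and $11/20$, and again use Lemma~\ref{lem:sparse} and~\eqref{eq:degree}:
\[
\min\{z_2(E),z_4(E)\}\leq\LP+\frac{3|F|}{10}\leq\LP+\frac{3n}{5}\leq\Big(1+\frac{6}{5k}\Big)\LP .
\]
This proves Theorem~\ref{thm:even} and completes the proof of Corollary~\ref{cor:gap}.

\section{Conclusion}
\label{sec:conclusion}

We lowered the approximation ratio for $k$-{\sc ECSS} on multigraphs from $1+21/(11k)$ to $1+5/(3k)$, and to $1+6/(5k)$ for even $k$. Passing to a half-integral point is useful because only tight cuts can then be violated by deleting one half edge. The structure of minimum cuts supplies the edges needed to repair them.

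The main remaining question is whether $\LP+n/2$ edges always suffice. This would make the integrality gap exactly $1+1/k$ for odd $k$. Our analysis for odd $k$ allows $2n$ fractional edges and also charges every vertex for a ring, and we do not know whether both can happen at once. It would also be useful to have a version of Theorem~\ref{thm:half} with edge weights. That would let finer grids be rounded with a separate price for each value.

\begin{thebibliography}{99}

\bibitem{Bixby} R.~E. Bixby. The minimum number of edges and vertices in a graph with edge connectivity $n$ and $m$ $n$-bonds. \emph{Networks}, 5:253--298, 1975.

\bibitem{BGGHJL} M.~Bosch-Calvo, M.~Garg, F.~Grandoni, F.~Hommelsheim, A.~Jabal Ameli, and A.~Lindermayr. A $5/4$-approximation for two-edge connectivity. In \emph{STOC}, 2025.

\bibitem{CR} R.~Carr and R.~Ravi. A new bound for the 2-edge connected subgraph problem. In \emph{IPCO}, 1998.

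\bibitem{CJR} J.~Cheriyan, T.~Jord\'an, and R.~Ravi. On 2-coverings and 2-packings of laminar families. In \emph{ESA}, 1999.

\bibitem{CT} J.~Cheriyan and R.~Thurimella. Approximating minimum-size $k$-connected spanning subgraphs via matching. \emph{SIAM J. Comput.}, 30:528--560, 2000.

\bibitem{DKL} E.~A. Dinits, A.~V. Karzanov, and M.~V. Lomonosov. On the structure of a family of minimal weighted cuts in a graph. In \emph{Studies in Discrete Optimization}, pages 290--306. Nauka, 1976.

\bibitem{Frank} A.~Frank. Kernel systems of directed graphs. \emph{Acta Sci. Math. (Szeged)}, 41:63--76, 1979.

\bibitem{Gabow3} H.~N. Gabow. An ear decomposition approach to approximating the smallest 3-edge connected spanning subgraph of a multigraph. \emph{SIAM J. Discrete Math.}, 18:41--70, 2004.

\bibitem{GG} H.~N. Gabow and S.~R. Gallagher. Iterated rounding algorithms for the smallest $k$-edge connected spanning subgraph. \emph{SIAM J. Comput.}, 41:61--103, 2012. Preliminary version in \emph{SODA}, 2008.

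\bibitem{GGTW} H.~N. Gabow, M.~X. Goemans, \'E.~Tardos, and D.~P. Williamson. Approximating the smallest $k$-edge connected spanning subgraph by LP-rounding. \emph{Networks}, 53:345--357, 2009.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GR} P.~Gubbala and B.~Raghavachari. A $4/3$-approximation algorithm for minimum 3-edge-connectivity. In \emph{WADS}, 2007.

\bibitem{HKZ} D~E. Hershkowitz, N.~Klein, and R.~Zenklusen. Ghost value augmentation for $k$-edge-connectivity. In \emph{STOC}, 2024.

\bibitem{HK} F.~Hommelsheim and J.~Kollenberg. Breaking the factor-two barrier for bounded-cost weighted two-edge-connected spanning subgraph. arXiv:2612.07810.

\bibitem{Jain} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21:39--60, 2001.

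\bibitem{KR} S.~Khuller and B.~Raghavachari. Improved approximation algorithms for uniform connectivity problems. \emph{J. Algorithms}, 21:434--450, 1996.

\bibitem{KV} S.~Khuller and U.~Vishkin. Biconnectivity approximations and graph carvings. \emph{J. ACM}, 41:214--235, 1994.

\bibitem{KC} A.~V. Kotlov and J.~Cheriyan. On the maximum size of a minimal $k$-edge connected augmentation. \emph{J. Combin. Theory Ser. B}, 102, 2012.

\bibitem{KS} N.~Kumar and C.~Swamy. Almost tight additive guarantees for $k$-edge-connectivity. In \emph{FOCS}, 2025. arXiv:2506.20906.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Chapter 53. Springer, 2003.

\bibitem{MAP} A $3/2$-approximation for matching augmentation relative to the cut LP. Preprint, arXiv:2612.37593.

\bibitem{TwoECSS} Improved approximations for two-edge-connected and two-vertex-connected spanning subgraphs. Preprint, arXiv:2612.46466.

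\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:ring}}
\label{app:ring}

We first show that if tight sets $X$ and $Y$ cross, then
\begin{equation}\label{eq:corners}
X\cap Y,\quad X\setminus Y,\quad V\setminus(X\cup Y),\quad Y\setminus X
\end{equation}
is a ring. By~\eqref{eq:posi} and feasibility, the second and fourth sets are tight, and no edge of positive value joins the first to the third. The same argument for $X$ and $V\setminus Y$ shows that the first and third sets are tight, and no edge of positive value joins the second to the fourth. The union of two consecutive sets $P$ and $Q$ in~\eqref{eq:corners} is $X$, $Y$, or the complement of one of them. So $k=d(P\cup Q)=2k-2d(P,Q)$, and $d(P,Q)=k/2$.

Next we show that if a tight set $Y$ crosses a part $A$ of a ring, then $A$ can be split to give a larger ring. Let $P$ and $Q$ be the two parts next to $A$. Put $B=A\cap Y$, $B'=A\setminus Y$ and $C=Y\setminus A$. Apply the first paragraph to $A$ and $Y$. It shows that $B$, $B'$ and $C$ are tight and that $d(B,B')=k/2$. It also shows that an edge of positive value in $\delta(A)$ has its outer end in $C$ exactly when its inner end is in $B$.

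Let $\alpha=d(B,P)$. Each of $B$ and $B'$ sends value $k/2$ out of $A$, and each of $P$ and $Q$ receives value $k/2$ from $A$. Therefore
\[
d(B,P)=d(B',Q)=\alpha,\qquad d(B,Q)=d(B',P)=k/2-\alpha .
\]
Suppose $0<\alpha<k/2$. Then each of $P$ and $Q$ meets both $C$ and $V\setminus C$, so the tight set $T=A\cup P$ crosses $C$. The first paragraph gives $d(T\setminus C,C\setminus T)=0$. But $B\subseteq T\setminus C$ and $Q\cap C\subseteq C\setminus T$, while $d(B,Q\cap C)=d(B,Q)>0$. This is a contradiction. So $\alpha\in\{0,k/2\}$, and replacing $A$ with $B$ and $B'$ in the appropriate order gives a ring.

To prove the lemma, start with the ring~\eqref{eq:corners} for $X$ and a tight set that crosses it. Split parts until all of them are uncrossed. There are fewer than $n$ splits, and $X$ remains a union of at least two consecutive parts throughout. \qed

\section{Tightness of Theorem~\ref{thm:half} and a Gap Example}
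\label{app:tight}

Let $k$ be even. Take any number of disjoint triangles of half edges. Join each of their vertices to one extra vertex $r$ by $k-1$ parallel edges of value $1$. A cut that avoids $r$ has value $k$ if it is a single vertex, and value at least $2(k-1)\geq k$ otherwise. So this vector is feasible. Any feasible rounding keeps a half edge at every triangle vertex, and hence two edges of every triangle. The bound $2N/3$ is therefore best possible.

Now let $k$ be odd. Take a cycle on $n$ vertices, and replace each edge with a bundle of $(k+1)/2$ parallel edges. In each bundle, give one edge value $1/2$ and the others value $1$. This vector is feasible, so $\LP=kn/2$ by~\eqref{eq:degree}. Any two bundles form the boundary of a cut, and together they have only $k+1$ edges. So at most one edge of the graph can be deleted.

Here $N=n$, and every feasible rounding keeps at least $n-1$ half edges, while Theorem~\ref{thm:half} allows $n$. The optimum is $(k+1)n/2-1$. Letting $n$ grow shows that the integrality gap is at least $1+1/k$ for odd $k$.

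\end{document}
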